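# A Short Proof of the 2/3-MMS Guarantee for Three Agents with Subjective Divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under subjective divisibility, a fraction of a good may be useful to one agent and worthless to another. Bei, Liu and Lu proved that three agents can always be given $2/3$ of their maximin shares (MMS) in this model, and that no larger ratio is possible. We give a short, self-contained proof. Call a good *private* to an agent if she alone regards it as divisible. Either every agent is satisfied with her private goods, or one pass of a moving knife serves one agent and leaves enough for the other two. A variant of the proof finds a $\frac23$-MMS allocation in linear time without computing any maximin share.

## 1 Introduction

Fair division asks how to share resources among agents who value them differently. When the resources can be cut freely, each of $n$ agents can be given $1/n$ of her value for the whole. When they cannot, a standard substitute is the *maximin share* [Budish, 2011], the value an agent secures by forming $n$ bundles and choosing last.

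Bei, Liu and Lu [2025] introduced *subjective divisibility*, where the agents also disagree about which goods can be cut. Half of a room booking may suit a study group and be useless for an examination. A cut that serves one agent can thus destroy an entire good for another. Their main theorem is that three agents can nevertheless each receive $2/3$ of their maximin shares.

Their proof first allocates any good that satisfies an agent on its own. It then looks for a set of whole goods that satisfies one agent and leaves enough for the others. Such a set need not exist, and most of the work concerns that case. They derive three structural conditions on the valuations and deduce that five goods are valuable to everyone. They then show by counting that one of these goods is divisible for two agents, and finish with a separate procedure. We ask whether this analysis can be avoided.

### 1.1 Our Results

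We reprove the three-agent theorem (Theorem 3.4) without any structural analysis of the valuations. The proof rests on the following observation. Different agents have disjoint sets of private goods, so we are done if these sets satisfy everyone. Otherwise, some agent has so little value for her private goods that one bundle of her MMS partition satisfies her without them. She can then be served by cutting at most one good, and *that good is divisible for a second agent*. The cut wastes nothing for this second agent, who retains enough value to divide the remainder with the third.

The same argument gives a linear-time algorithm (Theorem 3.7), without the approximation scheme for MMS values and the factor $1-\varepsilon$ in the original polynomial-time implementation. It also covers heterogeneous divisible goods (Appendix A).

### 1.2 Further Related Work

Bei, Ding, Li and Wang [2026] proved a $5/9$ guarantee for any number of agents. They also gave another proof for three agents, which yields a polynomial-time algorithm, and extended the ratio $2/3$ to four agents.

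Feige [2026] raised the general guarantee to $3/5$ and sketched why his algorithm attains $2/3$ for up to four agents. It has four kinds of steps: serving one agent from one good, serving two agents from three goods, a lone-divider step, and a final step that gives each agent two goods. Two packing lemmas, which at ratio $2/3$ classify goods by the thresholds $\mathrm{MMS}/3$ and $\mathrm{MMS}/2$, show that some step always applies. His final step uses valuable divisible goods that no two agents have in common, and is the closest precedent for our private goods. Our proof needs no packing lemma, no step serving two agents from three goods, and no lone-divider matching. It does not yield the guarantees of these two papers for more than three agents.

Several of our ingredients are known. The treatment of high-valued goods, the use of cut-and-choose with the better-off agent cutting, and Examples 3.5 and 3.6 come from Bei, Liu and Lu [2025]. The moving knife is that of Dubins and Spanier [1961]. Capping values at the share is the idea behind the truncated proportional share of Babaioff, Ezra and Feige [2022]. The pigeonhole bound in Section 3.4 is standard for indivisible goods [see, e.g., Garg and Taki, 2021]. We prove everything that we use.

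## 2 Preliminaries

There are $n$ agents and a nonempty set $M$ of $m$ goods. Each good is an interval. A *bundle* is a finite union of subintervals of goods, with endpoints ignored. An *allocation* $(A_1,\dots,A_n)$ is a partition of $M$ into one bundle per agent.

**Subjective Divisibility and Utilities.** Agent $i$ has a value $u_i(g)\ge0$ for each good $g$ and regards $g$ as either *divisible* or *indivisible*. A fraction $x<1$ of $g$ is worth $x\cdot u_i(g)$ to her in the first case and $0$ in the second. Utilities add across goods: $u_i(B)=\sum_{g\in M}u_i(B\cap g)$. Hence
$$u_i(A\cup B)\ge u_i(A)+u_i(B)$$
for disjoint bundles $A$ and $B$, with equality if none of her indivisible goods is split between them.

When part of a good has been allocated, we treat the remnant as a good. It is worthless to the agents who regard the original good as indivisible.

## 3 Maximin Share Guarantee

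**Definition 3.1 ($\alpha$-MMS).** The *maximin share* of agent $i$ is
$$\mathrm{MMS}_i=\max_{(P_1,\dots,P_n)}\ \min_{j}\ u_i(P_j),$$
where the maximum is over partitions of $M$ into $n$ bundles. A maximizer is an *MMS partition* of agent $i$. An allocation is *$\alpha$-MMS* if $u_i(A_i)\ge\alpha\cdot\mathrm{MMS}_i$ for all $i$.

Section 3.1 sets up the moving knife, Section 3.2 treats two agents, and Section 3.3 proves the main theorem. Section 3.4 concerns running time only.

### 3.1 Pre-processing and the Moving Knife

An agent whose share is $0$ is content with any bundle, so we may replace her with an agent whose share is positive. Scale the utilities so that every share is $3$. Then *cap* them: whenever an agent values one of her indivisible goods above $3$, lower that value to $3$. Each bundle of her MMS partition is still worth at least $3$, since it either retains its value or contains a whole capped good. In particular, $u_i(M)\ge3n$.

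Say that agent $i$ *accepts* a bundle $B$ if $u_i(B)\ge2$. Capping only lowers utilities, so it suffices to give each agent a bundle that she accepts.

Suppose that some agent accepts the union of a list of goods. To *sweep* the list, lay its goods end to end and let $B$ be the shortest initial segment that some agent accepts. This segment exists because the utility of an initial segment is nondecreasing and right-continuous in its length. The *last good* of the sweep is the last one that $B$ contains wholly or in part. We say that agent $i$ *keeps* $u_i(M\setminus B)$ and *loses* $u_i(M)-u_i(M\setminus B)$.

**Lemma 3.2.** *In a sweep with last good $g$, agent $i$ loses at most $2$ if $g$ is divisible for her, and less than $2+u_i(g)$ otherwise. If the list consists of $g$ alone, she loses at most $3$.*

*Proof.* She values every proper initial segment of $B$ below $2$. If $g$ is divisible for her, she loses $u_i(B)$, which is at most $2$ by continuity. Otherwise she loses $g$, worth at most $3$, and any goods before $g$, together worth less than $2$. ∎

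### 3.2 Warm-up: Two Agents

**Lemma 3.3.** *Suppose that two agents with capped utilities remain, and that they value the remaining goods at least $6$ and at least $5$, respectively. Then each can be given a bundle that she accepts.*

*Proof.* If either agent accepts a single good, sweep that good with these two agents and give $B$ to one who accepts it. By Lemma 3.2, the other keeps at least $5-3=2$.

Otherwise, the first agent puts whole goods into a bag until she accepts it. The bag is worth less than $4$ to her, so she also accepts its complement. The second agent chooses between the two and gets at least $5/2$. ∎

For $n=2$ both agents value $M$ at least $6$, so this already gives the two-agent $\frac23$-MMS guarantee.

### 3.3 Three Agents: An Algorithmic Result

Let $D_i$ be the set of *private goods* of agent $i$, that is, the goods that are divisible for her and for nobody else. The sets $D_1,D_2,D_3$ are disjoint by definition.

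> **Algorithm 1: a $\frac23$-MMS allocation for three agents**
>
> 1. Scale and cap the utilities as in Section 3.1.
> 2. If some agent accepts a single good, let the list $L$ consist of that good and go to Step 5.
> 3. If every agent $i$ accepts $D_i$, give $D_i$ to $i$, allocate the other goods arbitrarily, and stop.
> 4. Rename the agents so that $u_1(D_1)<2$. Choose a bundle $P$ of agent 1's MMS partition that minimizes $u_1(P\cap D_1)$. Let $L$ list her indivisible goods that lie wholly in $P$, followed by all her divisible goods outside $D_1$.
> 5. Sweep $L$, and give $B$ to the highest-numbered agent who accepts it.
> 6. Divide $M\setminus B$ between the other two agents by Lemma 3.3.

**Theorem 3.4.** *Every three-agent instance has a $\frac23$-MMS allocation, and Algorithm 1 finds one.*

*Proof.* If the algorithm stops at Step 3, everyone accepts her bundle. If Step 2 applies, everyone keeps at least $9-3=6$ by Lemma 3.2, so Step 6 succeeds. Suppose, then, that $L$ is built in Step 4.

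Since $u_1(D_1)<2$, we have $u_1(P\cap D_1)<1$, and hence $u_1(P\setminus D_1)>2$. Every good contributing to $u_1(P\setminus D_1)$ is on $L$, so $L$ can be swept. Let $g$ be the last good. Nobody accepts a single good, so by Lemma 3.2 everyone loses less than $4$ and keeps more than $5$. To apply Lemma 3.3, we need only find an agent who does not receive $B$ and keeps at least $6$.

* *Agent 2 or 3 receives $B$.* If $g$ is divisible for agent 1, she loses at most $2$. Otherwise $B\subseteq P$, and the other two bundles of her MMS partition are untouched. Either way, agent 1 keeps at least $6$.

* *Agent 1 receives $B$.* Then nobody else accepts $B$. If $B$ consists of whole goods, let $j=2$. Otherwise the knife stopped inside $g$. In that case $g$ is divisible for agent 1, or she would already have accepted the goods before it. Since $g\notin D_1$, it is also divisible for some agent $j\ne1$. Either way, agent $j$ loses only $u_j(B)<2$ and keeps more than $7$. ∎

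The following instance requires the separate procedure in the original proof.

**Example 3.5.** Five goods are each worth $1.8$ to everyone. The divisible goods of agents 1, 2 and 3 are $\{g_1,g_2\}$, $\{g_1,g_3\}$ and $\{g_4,g_5\}$, respectively, and all shares equal $3$. Agent 1 does not accept $D_1=\{g_2\}$. Taking $P$ to be $g_3$ with two thirds of $g_1$ gives $L=(g_3,g_1)$. The knife stops after one ninth of $g_1$, and agent 2 receives $B$. Agents 1 and 3 keep $7$ and $5.4$, so Lemma 3.3 applies.

For completeness, we recall why the ratio is tight.

**Example 3.6.** All shares equal $3$ in the instance below.

| | $g_1$ | $g_2$ | $g_3$ | $g_4$ |
|---|---|---|---|---|
| Agent 1 | ind, 2 | ind, 2 | div, 2 | ind, 3 |
| Agent 2 | ind, 2 | div, 2 | ind, 2 | ind, 3 |
| Agent 3 | ind, 0 | ind, 0 | ind, 0 | div, 9 |

Suppose that everyone gets more than $2$. Then agent 3 holds part of $g_4$, so agents 1 and 2 must each draw positive utility from two of $g_1,g_2,g_3$. Some good must therefore benefit both. This is impossible, because each of the three goods is indivisible for at least one of them.

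### 3.4 Computation

Maximin shares are NP-hard to compute, but an explicit upper bound serves equally well in our proof.

**Theorem 3.7.** *For three agents, a $\frac23$-MMS allocation can be computed with $O(m)$ arithmetic operations and comparisons.*

*Proof.* For agent $i$, let $x_1,\dots,x_4$ be her four most valuable indivisible goods in nonincreasing order of value, padded with worthless dummy goods if necessary. Put
$$t_i=\min\left\{\frac{u_i(M)}3,\ \frac{u_i(M\setminus\{x_1\})}2,\ u_i(M\setminus\{x_1,x_2\}),\ \frac{u_i(M\setminus\{x_3,x_4\})}2\right\}.$$
We may assume that her MMS partition cuts none of her indivisible goods. Two of its bundles avoid $x_1$, and at least one avoids both $x_1$ and $x_2$. Moreover, some two of $x_1,\dots,x_4$ lie in the same bundle, and they are worth at least as much as $\{x_3,x_4\}$. Hence $t_i\ge\mathrm{MMS}_i$.

Perform Step 1 with $t_i$ in place of $\mathrm{MMS}_i$. We still have $u_i(M)\ge9$ afterwards. Indeed, if $s$ goods are capped, they contribute $3s$, and for $s\le2$ the other goods contribute at least $3(3-s)$ by the first three terms of $t_i$.

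Beyond this bound, the proof of Theorem 3.4 used MMS partitions only to obtain a list $L$ with three properties: it avoids $D_1$, agent 1 accepts its union, and she keeps at least $6$ when it is swept. We build such a list directly.

At Step 4 all goods are worth less than $2$, so none has been capped. Take $x_1,\dots,x_4$ for agent 1. Let $L$ list the goods outside $D_1\cup\{x_1,x_2\}$, beginning with $x_3,x_4$. Their union is worth more than $9-2-2-2=3$ to her. Let $g$ be the last good of the sweep.

* If $g\in\{x_3,x_4\}$, she keeps at least $6$ by the fourth term of $t_1$.
* If $g$ is divisible for her, she loses at most $2$.
* Otherwise the knife has passed $x_3$ and $x_4$, so $u_1(x_3)+u_1(x_4)<2$. Then $u_1(g)\le u_1(x_4)<1$, and she loses less than $3$ by Lemma 3.2.

Thus $L$ has all three properties. Every step now takes a constant number of passes over the goods. ∎

## 4 Conclusion and Future Work

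We have shown that the tight three-agent guarantee follows from a moving knife once the private goods of one agent are set aside. The proof needs the cut good to be divisible for just one of the agents who remain, because only one of the last two has to divide. With more agents this appears to be insufficient. To our knowledge, the conjecture of Bei, Liu and Lu that $\frac23$-MMS allocations always exist remains open for $n\ge5$.

## A Heterogeneous Divisible Goods

Suppose that an agent's utility on each of her divisible goods is given by a nonnegative integrable density. Our proofs use only two facts about a divisible good: utility is additive over its pieces, and it varies continuously as the knife crosses the good. Both facts still hold, so Theorem 3.4 and its proof carry over unchanged.

To implement a sweep, each agent who accepts the whole list locates the good in which her running total reaches $2$. She marks the exact point with one cut query if that good is divisible for her, and marks its right end otherwise. The leftmost mark determines $B$. The algorithm of Theorem 3.7 therefore uses $O(m)$ evaluation queries and $O(1)$ cut queries.
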